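\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\title[Range of existence of flame balls]{The range of existence and the limiting radius of flame balls with heat loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study radial solutions of an elliptic system with an ignition nonlinearity $f$ and a linear heat loss $\eps$. Coville and D\'avila found two solutions when $\eps$ is small and $f$ is increasing up to a constant factor. Without any monotonicity, we obtain two solutions for $0<\eps<c(\theta)\eps^*$, where $\eps^*$ is the extinction threshold and $c(\theta)>0$ depends only on the ignition temperature $\theta$ and tends to $1$ as $\theta\to1$. This factor cannot be removed: even for convex $f$, the values of $\eps$ that admit a solution need not form an interval. We also determine the limiting radius and profile of the large solution.
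\end{abstract}

\maketitle

\section{Introduction}

We consider, for $\eps>0$, the system
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\Delta u-\eps u=-vf(u),\qquad \Delta v=vf(u)\quad\text{in }\R^3,\\
&u\to0,\quad v\to1\quad\text{as }|x|\to\infty .
\end{aligned}
\right.
\end{equation}
The function $f:[0,1]\to[0,\infty)$ has an ignition temperature $\theta\in(0,1)$. Our only standing assumption is
\begin{equation}\label{H}
\begin{gathered}
f=0\text{ on }[0,\theta],\qquad f\text{ is positive and continuous on }(\theta,1],\\
\text{the limit }f(\theta+)\text{ exists and is finite.}
\end{gathered}
\end{equation}
Solutions belong to $W^{2,\infty}_{loc}$, take values in $[0,1]$ and satisfy the equations almost everywhere. Radial solutions are classical when $f$ is continuous.

For a nontrivial radial solution, that is, one different from $(0,1)$, the function $u$ exceeds $\theta$ somewhere. We denote by $\beta$ the largest $r$ with $u(r)=\theta$. We let $\eps^*$ be the supremum of the $\eps$ for which a nontrivial radial solution exists.

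Coville and D\'avila \cite[Theorems 1.1 and 1.2]{CD} worked under the additional condition
\begin{equation}\label{mono}
f(s)\le Cf(t)\qquad\text{for }\theta\le s\le t\le1 .
\end{equation}
They found two nontrivial radial solutions for $\eps$ below a threshold that depends on $f$. As $\eps\to0$, one has bounded $\beta$, and for the other $\beta\sqrt\eps$ stays between two positive constants. For $f=\chi_{[u>\theta]}$ their numerical diagram shows two solutions on all of $(0,\eps^*)$. It is natural to ask whether \eqref{mono} is needed, and how much of the interval $(0,\eps^*)$ is covered for general $f$.

To answer these questions, put
$$
I(b)=\int_\theta^b(b-s)f(s)\,ds,\qquad \Lambda=\max_{0\le d\le1-\theta}2d^2I(1-d).
$$

\begin{thm}\label{thm1}
Assume \eqref{H}. Let $0<\eta<1/12$ and set
$$
M=60\,\eta^{-3/2},\qquad \eps_1=(1-12\eta)\,\theta^M\Lambda .
$$
For $0<\eps<\eps_1$ the system \eqref{sys} has at least two nontrivial radial solutions, one of them with $\beta\le\eps_1^{-1/2}$. Moreover $\eps^*\le\theta^{-4}\Lambda$.
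\end{thm}

Thus $\Lambda$ determines $\eps^*$ up to factors that depend only on $\theta$ and tend to $1$ as $\theta\to1$.

Our second result concerns the large solution. Let $a_0$ be the unique positive root of
$$
\frac{1-e^{-2a_0}}{2a_0}=\theta .
$$

\begin{thm}\label{thm2}
Assume \eqref{H}.
\begin{enumerate}
\item[(a)] Every nontrivial radial solution satisfies $\beta\sqrt\eps<a_0$.
\item[(b)] For small $\eps$ there are radial solutions such that, as $\eps\to0$, we have $\beta\sqrt\eps\to a_0$ and, uniformly in $x>0$,
$$
u(\beta x)\to
\begin{cases}
\dfrac{\theta\sinh(a_0x)}{x\sinh a_0}&x\le1,\\[2mm]
\theta e^{a_0(1-x)}/x&x\ge1,
\end{cases}
\qquad v(\beta x)\to\Big(1-\frac1x\Big)^+ .
$$
\item[(c)] If \eqref{mono} holds, the limits in {\rm(b)} are valid along every sequence of nontrivial radial solutions with $\beta\to\infty$.
\end{enumerate}
\end{thm}

The number $a_0$ was computed in \cite{CD} for the Heaviside function, and a similar relation between $\beta$ and $\eps$ was conjectured there for general $f$. Theorem~\ref{thm2} proves this and shows that the constant does not depend on the shape of $f$.

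One would like to replace $\eps_1$ by $\eps^*$ in Theorem~\ref{thm1}. This is impossible, even for a single solution and under all the hypotheses of \cite{CD}.

\begin{thm}\label{thm3}
For every sufficiently small $\theta$ there is a convex, nondecreasing, piecewise linear $f$ satisfying \eqref{H} such that \eqref{sys} has a nontrivial radial solution for $\eps=1$ and none for $\eps=10^7\theta^{1/3}<1$.
\end{thm}

Let $c(\theta)$ be the largest $c\in[0,1]$ such that, for every $f$ satisfying \eqref{H}, there are two nontrivial radial solutions whenever $0<\eps<c\,\eps^*$. Theorems~\ref{thm1} and \ref{thm3} give, with an absolute constant $k$,
\begin{equation}\label{ctheta}
\begin{gathered}
c(\theta)\ge\max\big\{\tfrac12\theta^{k},\ 1-76(1-\theta)^{2/5}\big\}\quad\text{for all }\theta,\\
c(\theta)\le10^7\theta^{1/3}\quad\text{for small }\theta .
\end{gathered}
\end{equation}
So the whole range is recovered as $\theta\to1$, while a power of $\theta$ must be lost as $\theta\to0$. We do not find the optimal power, and our $k$ is very large. We also leave open the exact number of solutions and the stability conjecture of \cite{CD}.

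The proofs shoot inward from the sphere $r=\beta$. A continuation theorem gives a connected set of trajectories, and we locate sign changes of a shooting function on it. In place of \eqref{mono} we use one well chosen temperature $t$, selected as in the rising sun lemma, below which a primitive of the reaction rate falls steeply. A trajectory whose maximum is $t$ is then forced to overshoot.

Section~\ref{s:apriori} contains the estimates on trajectories and Section~\ref{s:exist} the existence proofs. The jump of $f$ at $\theta$ is handled in Section~\ref{s:disc}. Theorem~\ref{thm3} is proved in Section~\ref{s:gap}, and the upper bound for $\eps^*$ in Section~\ref{s:eps}.

System \eqref{sys} describes the temperature $u$ and the reactant concentration $v$ in a stationary flame ball with radiative losses. Its derivation, and the scaling that removes the Lewis number, are in \cite{CD}. Flame balls with heat loss were analysed in the limit of large activation energy by Buckmaster, Joulin and Ronney \cite{BJR}, and a free boundary model with radiative transfer is studied in \cite{BGH}. For planar fronts with heat loss see Giovangigli \cite{G} and Roques \cite{R}. We know of no improvement of the existence theorems of \cite{CD} for \eqref{sys}. From that paper we take the scaling by $\beta$, the use of $u+v$, the approximation of a discontinuous $f$, and the multiplier used for Theorem~\ref{thm2}(c). Shooting for scalar radial problems is classical, see \cite{BLP}.

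\section{A priori estimates}\label{s:apriori}

We extend $f$ by $0$ on $(-\infty,0)$ and by $f(1)$ on $(1,\infty)$, and write
$$
F(s)=\int_0^sf,\qquad \bar a=\frac{1-\theta}{\theta},\qquad \bar u=\min(u^+,1).
$$
Given a nontrivial radial solution, use the variable $x=r/\beta$ and set $a=\beta\sqrt\eps$, $z=u+v$ and $\rho=\beta^2vf(u)$. Then
$$
-\Delta u+a^2u=\rho,\qquad \Delta v=\rho,\qquad \Delta z=a^2u .
$$
For $x\ge1$ we have $u=\theta e^{a(1-x)}/x$. Integrating $(xz)''=a^2xu$ over $(1,\infty)$ gives $z(1)+z'(1)=1-\theta a$. Hence, on $(0,1]$,
\begin{gather}
xu(x)=\theta e^{a(1-x)}-\int_x^1\frac{\sinh a(y-x)}{a}\,y\rho(y)\,dy,\label{Tu}\\
z(x)=1-\theta a-a^2\int_0^1\frac{y^2\,\bar u(y)}{\max(x,y)}\,dy,\label{Tz}\\
\left\{
\begin{aligned}
&\rho=\beta^2(z-u)^+f(u)&&\text{a.e. on }\{u\ne\theta\},\\
&0\le\rho\le\beta^2(z-\theta)^+f(\theta+)&&\text{a.e. on }\{u=\theta\}.
\end{aligned}
\right.\label{Trho}
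\end{gather}
Since $z(1)\ge\theta$, we also have $a\le\bar a$.

For fixed $\eps>0$, a \emph{trajectory} is a pair $(a,U)\in[0,\bar a]\times C[0,1]$ such that \eqref{Tu}--\eqref{Trho} hold with $\beta=a/\sqrt\eps$, $u=U/x$ and some $\rho\in L^\infty(0,1)$. For $a=0$ the kernel in \eqref{Tu} is $y-x$. To a trajectory we attach
\begin{equation}\label{N}
N=U(0)=\theta e^a-\int_0^1y^2\phi\rho\,dy,\qquad \sigma=z(1)-\theta,
\end{equation}
where $\phi(x)=\sinh(ax)/(ax)$. Solutions give trajectories with $N=0$.

Every trajectory satisfies
\begin{gather}
u''+\frac2xu'=a^2u-\rho,\quad u(1)=\theta,\quad u'(1)=-\theta(1+a),\quad u\le\frac{\theta e^a}{x},\label{ode}\\
0\le z'\le\frac{a^2}3,\qquad 1-\theta a-\frac{a^2}2\le z\le1-\theta a .\label{zb}
\end{gather}
In particular $z\ge1-a$ when $a\le1-\theta$. Furthermore
$$
x^2(u'\phi-u\phi')=-N-\int_0^xy^2\phi\rho\,dy .
$$
Thus $u/\phi$ is nonincreasing if $N\ge0$. Since $\phi'/\phi=a\coth(ax)-1/x$, we get
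\begin{equation}\label{slope}
N\ge0\quad\Longrightarrow\quad u>0\ \text{ and }\ u'\le u\min(a,a^2x/3)\ \text{ on }(0,1].
\end{equation}

We have $u'=0$ a.e. on $\{u=\theta\}$, so the second line of \eqref{Trho} plays no role when \eqref{ode} is multiplied by $u'$. Let $p=x^2|u'|$. On an interval in whose interior $u'\ne0$ we may regard $x,p,\rho$ as functions of the level $\xi=u$, and then
\begin{equation}\label{flux}
p(s)^2-p(t)^2=2\int_s^tx^4(\rho-a^2\xi)\,d\xi .
\end{equation}

\begin{lem}\label{descent}
Let $J\subset(0,1]$ be a closed interval with an endpoint $x_1$ at which $u=t>\theta$. Suppose that $0\le s_0\le u\le t$ and $x^4\rho\ge q(u)$ a.e. on $J$, where $q$ is bounded, measurable and continuous at $t$. Suppose also that for some $\lambda>0$
$$
H(s):=2\int_s^t(q(\xi)-a^2\xi)\,d\xi\ge\lambda(t-s)\qquad\text{for }s_0\le s\le t .
$$
Then $u'\neq0$ on $J\setminus\{x_1\}$, and $p^2\ge H(u)$ on $J$.
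\end{lem}

\begin{proof}[\bf Proof]
We have $q(t)>a^2t$, so $(x^2u')'<0$ near $x_1$ in $J$. As $u\le t$, it follows that $u$ decreases with $u'\ne0$ when we leave $x_1$. Up to the next critical point, \eqref{flux} gives $p^2\ge H(u)>0$. So there is no such point.
\end{proof}

We now choose the temperature $t$. Fix $\eta,M,\eps_1$ as in Theorem~\ref{thm1}, and let $d\in(0,1-\theta)$ realize the maximum that defines $\Lambda$. Put
$$
g(s)=(1-d-s)f(s),\qquad G(s)=\int_0^sg,\qquad \tau=1-d-\eta d .
$$
The choice of $d$ gives $I(1-d/2)\le4I(1-d)$. Therefore
$$
I(1-d)-G(\tau)\le\eta d\int_\tau^{1-d}f\le2\eta I(1-d/2)\le8\eta I(1-d).
$$
In particular $G(\tau)>0$ and $\tau>\theta$. Let $t\in(\theta,\tau]$ maximize $s^{-M}G(s)$ over $[\theta,\tau]$, and let $x_0=(1-\eta)\theta/t$. Then
\begin{equation}\label{steep}
G(s)\le(s/t)^MG(t)\qquad\text{for }0\le s\le t .
\end{equation}
Also $G(t)\ge t^MG(\tau)$, which yields
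\begin{equation}\label{e1}
2d^2x_0^4G(t)\ge(1-\eta)^4\theta^4t^{M-4}(1-8\eta)\Lambda\ge\eps_1 .
\end{equation}

\begin{lem}\label{barrier}
Let $0<\eps<\eps_1$. If a trajectory satisfies
$$
0<a\le d,\qquad N\ge0,\qquad \max_{[x_0,1]}u\ge t,
$$
then $a<d$, $\max_{[x_0,1]}u>t$ and $\beta^2\le1/\eps_1$.
\end{lem}

\begin{proof}[\bf Proof]
Here $1-d\le z\le1$ and $u>0$. Hence
$$
\beta^2g(u)\le\rho\le(1+1/\eta)\beta^2g(u)\qquad\text{where }u\le t,\ u\ne\theta .
$$
Let $B=\beta^2x_0^4G(t)$. By \eqref{e1}, $a^2<2d^2B$. Since $dt\le d(1-d)\le1/4$, this gives $a^2t^2\le B/8$. Using \eqref{steep} we obtain, for $0\le s\le t$,
\begin{equation}\label{Hlow}
\begin{aligned}
H(s):=2\int_s^t(x_0^4\beta^2g-a^2\xi)\,d\xi&\ge2B\big(1-(s/t)^M\big)-a^2(t^2-s^2)\\
&\ge B\big(1-(s/t)^M\big).
\end{aligned}
\end{equation}
Let $x_1\in[x_0,1)$ be the largest point at which $u=t$. By Lemma~\ref{descent}, $u'<0$ on $(x_1,1]$ and $p(s)^2\ge H(s)$ for $\theta\le s\le t$.

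\step{1} We bound $a$ and $\beta$. Since $G(\theta)=0$, we have $\theta^2(1+a)^2\ge H(\theta)\ge2B-a^2$. With $\theta\le1-d$ and $a\le d$ this gives
$$
2B\le(1-d^2)^2+d^2\le1 .
$$
Thus $a^2<2d^2B\le d^2$, and \eqref{e1} gives $\beta^2\le d^2/\eps_1\le 1/\eps_1$.

\step{2} We show that $x_1>x_0$. Integration by parts and \eqref{steep} give
$$
\int_\theta^s\xi^{-4}g(\xi)\,d\xi\le2t^{-4}G(t)(s/t)^{M-4}\qquad\text{for }\theta\le s\le t .
$$
By \eqref{ode}, $x\le e\theta/\xi$ at the level $\xi$. So \eqref{flux} implies
$$
p(\theta)^2-p(s)^2\le K^2B(s/t)^{M-4},\qquad K=\frac{2e^2\sqrt{1+1/\eta}}{(1-\eta)^2}.
$$
Now $p(\theta)\ge\theta$, and $p(s)^2\ge B(1-(s/t)^{M-4})$ by \eqref{Hlow}. It follows that
$$
\frac{\theta}{p(s)}\le1+\frac{K}{\sqrt{(t/s)^{M-4}-1}}\qquad\text{for }\theta\le s<t .
$$
We integrate, substitute $s=te^{-y}$ and use $\int_0^\infty(e^y-1)^{-1/2}dy=\pi$. The result is
$$
\frac1{x_1}=1+\int_\theta^t\frac{ds}{p(s)}\le\frac t\theta\Big(1+\frac{\pi K}{M-4}\Big).
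$$
For $\eta<1/12$ one has $\pi K\le58\eta^{-1/2}$ and $M-4\ge58\eta^{-3/2}$. Hence $1/x_1\le(1+\eta)t/\theta<1/x_0$.

\step{3} Suppose that $\max_{[x_0,1]}u=t$. By Step 2, $u'(x_1)=0$. By \eqref{Hlow}, $\beta^2g(t)>a^2t$, so $u''(x_1)<0$. Let $(x_2,x_1)$ be the maximal interval to the left of $x_1$ on which $u'>0$. There $0<u<t$ and $(u'^2)'\le-2(\rho-a^2u)u'$, so that
$$
u'^2\ge H(u)\ge B\big(1-(u/t)^M\big).
$$
Consequently $u'$ stays away from $0$ as $x\downarrow x_2$. This forces $x_2=0$ and contradicts the bound $u'\le a^2xt/3$ from \eqref{slope}.
\end{proof}

The next lemma describes trajectories with large $\beta$ near $x=1$. Set
$$
E(x)=\frac12u'(x)^2+\beta^2\int_\theta^{u(x)}(z(x)-s)f(s)\,ds .
$$

\begin{lem}\label{layer}
Given $\sigma_1\in(0,1-\theta)$ there are $\delta\in(0,1/2)$ and $\beta_1$, independent of $\eps$, with the following property. If a trajectory has $N\ge0$, $\sigma\ge\sigma_1$ and $\beta\ge\beta_1$, then on $J=[1-\delta,1]$
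$$
u\ge\theta,\qquad z-u\ge\frac\sigma4,\qquad \frac{\theta^2}4\le E\le1,\qquad \beta^2F(u)\le\frac4\sigma .
$$
\end{lem}

\begin{proof}[\bf Proof]
Take $\delta$ so small that $\bar a^2\delta/3\le\sigma_1/4$. Let $[x_*,1]$ be the maximal subinterval of $J$ on which $\theta\le u\le\theta+\sigma_1/2$. We have $x_*<1$ because $u'(1)<0$. On this interval $z-u\ge\sigma/4$ by \eqref{zb}, and hence $\beta^2F(u)\le4E/\sigma$. From
$$
E'=-\frac2xu'^2+a^2uu'+\beta^2z'F(u)
$$
we get $|E'|\le C(1+E)$, where $C$ depends only on $\theta$ and $\sigma_1$. Moreover $E(1)=\theta^2(1+a)^2/2\in[\theta^2/2,1/2]$. After decreasing $\delta$, Gronwall's inequality gives $|E-E(1)|\le\theta^2/4$ on $[x_*,1]$.

It remains to see that $x_*=1-\delta$. If not, $u(x_*)$ equals $\theta+\sigma_1/2$ or $\theta$. The first case is excluded by choosing $\beta_1^2F(\theta+\sigma_1/2)>4/\sigma_1$. In the second, $0\le u'(x_*)\le\theta a$ by \eqref{slope}. Then $E(x_*)\le\theta^2a^2/2\le E(1)-\theta^2/2$, a contradiction.
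\end{proof}

For a solution, $\sigma$ is the value of $v$ on the ignition sphere. It controls both the radius and the profile.

\begin{lem}\label{radius}
Every nontrivial radial solution satisfies $\sigma>0$ and
$$
(1-\sigma-a\sigma)\frac{1-e^{-2a}}{2a}\le\theta\le(1-\sigma)\frac{1-e^{-2a}}{2a}.
$$
For $x\le1$ we have $0\le v\le\sigma$ and $0\le u-\theta\phi/\phi(1)\le\sigma$. For $x\ge1$ we have $v=1-(1-\sigma)/x$.
\end{lem}

\begin{proof}[\bf Proof]
The function $v$ is nondecreasing, and harmonic for $x>1$. This gives the assertions on $v$. If $\sigma=0$ then $\rho=0$, contrary to $N=0$. Integrating $\Delta v=\rho$ gives
$$
\int_0^1x^2\rho\,dx=1-\sigma,\qquad \int_0^1x(1-x)\rho\,dx=v(1)-v(0)\le\sigma .
$$
Insert the bounds $\phi(1)(1-a(1-x))\le\phi(x)\le\phi(1)$ in $\theta e^a=\int_0^1x^2\phi\rho\,dx$. The two inequalities for $\theta$ follow.

Finally, $u/\phi$ is nonincreasing, so $u\ge\theta\phi/\phi(1)$. The function $w=z-\theta\phi/\phi(1)$ satisfies $-\Delta w+a^2w=a^2v\le a^2\sigma$ in the unit ball and $w(1)=\sigma$. Hence $w\le\sigma$, and we conclude because $u\le z$.
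\end{proof}

\section{Existence of two solutions}\label{s:exist}

We use the continuation theorem of Leray--Schauder and Browder \cite{LS,B} in the following form. Let $X$ be a Banach space, and let $T:[0,\bar a]\times X\to X$ be continuous with relatively compact range. Then the set $\{(a,U):T(a,U)=U\}$ contains a continuum, that is, a compact connected set, which meets both $\{0\}\times X$ and $\{\bar a\}\times X$.

If $a=0$ then $\beta=0$, and if $a=\bar a$ then $z\le\theta$. In both cases $\rho=0$. So there is exactly one trajectory for each of these values, namely $u=\theta e^{a(1-x)}/x$, and it has $N>0$. We call these two trajectories the left end and the right end.

\begin{lem}\label{cont}
Let $\eps>0$.
\begin{enumerate}
\item[(a)] There is a continuum $\Gamma\subset[0,\bar a]\times C[0,1]$ of trajectories that contains both ends.
\item[(b)] Every trajectory with $N=0$ comes from a nontrivial radial solution of \eqref{sys}.
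\end{enumerate}
\end{lem}

\begin{proof}[\bf Proof]
We assume here that $f$ is continuous, and complete the general case in Section~\ref{s:disc}.

(a) Given $(a,U)$, put $u=U/x$, define $z$ by \eqref{Tz}, and let $\rho=\beta^2(z-u)^+f(u)$. Let $T(a,U)$ be the right hand side of \eqref{Tu}. Since $0\le\rho\le\bar a^2\eps^{-1}\sup f$, the range of $T$ is bounded in $W^{2,\infty}(0,1)$. By dominated convergence $T$ is continuous with values in $X=C[0,1]$. The continuation theorem gives $\Gamma$.

(b) If $N=0$, then $a>0$ and $u$ is a bounded positive solution of $-\Delta u+a^2u=\rho$ in the unit ball. Since $\rho=0$ where $u\ge1$, the maximum principle gives $u\le1$. Thus $\bar u=u$.

For $x>1$ put $u=\theta e^{a(1-x)}/x$ and $\rho=0$, and continue $z$ as a $C^1$ solution of $\Delta z=a^2u$. Then $z\to1$ at infinity, because $z(1)+z'(1)=1-\theta a$. The function $v=z-u$ satisfies $\Delta v=\rho\ge0$, tends to $1$, and is harmonic where it is negative. Hence $0\le v\le1$, and $\rho=\beta^2vf(u)$.
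\end{proof}

\begin{proof}[\bf Proof of the existence part of Theorem~\ref{thm1}]
Let $0<\eps<\eps_1$, and consider on $\Gamma$ the continuous function
$$
\psi=\min\Big\{\max_{[x_0,1]}u-t,\ d-a\Big\}.
$$
It is positive at the left end, where $u(x_0)=t/(1-\eta)$. It is negative at the right end, since $\bar a>d$. By Lemma~\ref{barrier}, $N<0$ wherever $\psi=0$.

If $N$ had no zero in $\{\psi>0\}$, the set
$$
\{\psi>0,\ N>0\}=\{\psi\ge0,\ N\ge0\}
$$
would be open and closed in $\Gamma$. It contains the left end but not the right end, so this is impossible. In the same way $N$ has a zero in $\{\psi<0\}$. By Lemma~\ref{cont}(b) we obtain two distinct solutions. The first has $\beta^2\le1/\eps_1$ by Lemma~\ref{barrier}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm2}]
The function $(1-e^{-2a})/(2a)$ decreases strictly from $1$ to $0$. So Lemma~\ref{radius} gives (a). It also shows that all the limits in (b) hold along any family of solutions with $\sigma\to0$.

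\step{1} Proof of (c). Suppose that $\beta\to\infty$ and $\sigma\ge\sigma_1>0$ along a sequence of solutions. By Lemma~\ref{layer}, $\gamma:=\max_J(u-\theta)\to0$, and $u'$ is bounded on $J$. Also $\int_Jx^2\rho\le1$. As in \cite[Lemma 2.2]{CD}, we multiply the equation for $u$ by $x^2(u-\theta)$ and integrate over $J$. This gives $\int_Ju'^2=O(\gamma)$. By \eqref{mono},
$$
E-\tfrac12u'^2\le C\beta^2f(u)(u-\theta)\le4C\gamma\rho/\sigma_1\qquad\text{on }J .
$$
Hence $\int_JE\to0$, which contradicts $E\ge\theta^2/4$. Thus $\sigma\to0$.

\step{2} For (b), put $\underline a=(1-\theta)/2$ and fix $\sigma_2\in(0,\underline a)$. It suffices to find, for all small $\eps$, a solution with $\sigma\le\sigma_2$.

Let $\Gamma'$ be the component of $\Gamma\cap\{\sigma\le\sigma_2\}$ that contains the right end. The left end has $\sigma>\sigma_2$. A component of a proper closed subset of a continuum meets the boundary of that subset \cite[Chapter V]{Na}, so $\Gamma'$ contains a point with $\sigma=\sigma_2$. By \eqref{zb} we have $\underline a^2\le\eps\beta^2\le\bar a^2$ on $\Gamma'$. We suppose that $N$ has no zero on $\Gamma'$, so that $N>0$ there, and derive a contradiction.

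Let $L=8/(\underline a^2\sigma_2)$, and choose $\sigma_1\in(0,\sigma_2]$ with $8L\bar a^2\sigma_1\le\theta^2$. Take $\delta$, $J$ and $\beta_1$ from Lemma~\ref{layer}. For small $\eps$ we have $\beta\ge\beta_1$ on $\Gamma'$. Define $h>0$ by $F(\theta+h)=2L\eps$, and note that $h\to0$ as $\eps\to0$. We now let $t$ denote a maximum point of $F(s)-L\eps(s-\theta)/h$ on $[\theta,\theta+h]$. Then
\begin{equation}\label{sun}
L\eps\le F(t)\le2L\eps,\qquad F(t)-F(s)\ge\frac{L\eps}h(t-s)\quad\text{for }\theta\le s\le t .
\end{equation}

At the right end, $\max_Ju\ge\theta/(1-\delta)>t$ for small $\eps$. At a point with $\sigma=\sigma_2$, Lemma~\ref{layer} gives $\beta^2F(u)\le4/\sigma_2<\beta^2F(t)$ on $J$, so $\max_Ju<t$. Hence some trajectory in $\Gamma'$ has $\max_Ju=t$.

\step{3} Suppose that this trajectory has $\sigma\le\sigma_1$. Move to the left from $x=1$ within $J$. As long as $u'<0$, \eqref{flux} and \eqref{sun} give
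$$
p^2\ge\theta^2-2\beta^2\sigma_1F(t)\ge\theta^2/2 .
$$
So $u'\le-\theta/2$ on all of $J$. Then $u(1-\delta)\ge\theta+\theta\delta/2>t$ for small $\eps$, a contradiction.

Suppose instead that $\sigma\ge\sigma_1$. By Lemma~\ref{layer}, on $J$ we have $\theta\le u\le t$ and $x^4\rho\ge q(u)$, where $q=\beta^2\sigma_1f/64$. For $\theta\le s\le t$ and small $\eps$, \eqref{sun} gives
$$
2\int_s^t(q-a^2\xi)\,d\xi\ge2\Big(\frac{\underline a^2\sigma_1L}{64h}-\bar a^2\Big)(t-s)\ge4(t-s).
$$
Apply Lemma~\ref{descent} between a maximum point of $u$ in $J$ and the endpoint of $J$ farthest from it. On this interval $u$ is strictly monotone and $|u'|\ge2\sqrt{t-u}$. Therefore $t-u\ge\delta^2/4$ at that endpoint. Since $t-u\le h\to0$, we again have a contradiction.
\end{proof}

\section{The case of a discontinuous $f$}\label{s:disc}

The continuity of $f$ at $\theta$ was used only in the proof of Lemma~\ref{cont}. We now prove that lemma when $f(\theta+)>0$.

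\step{1} For part (a), let $f_n(s)=\min\{f(s),n(s-\theta)^+\}$, and let $\Gamma_n$ be the corresponding continua. They lie in a fixed compact subset of $[0,\bar a]\times C[0,1]$. A subsequence therefore converges in the Hausdorff metric to a continuum $\Gamma$ that contains both ends \cite[Chapter IV]{Na}.

Each point of $\Gamma$ is a limit of points $(a_n,U_n)\in\Gamma_n$, and we may assume that $\rho_n\to\rho$ weakly-$*$ in $L^\infty$. The identities \eqref{Tu} and \eqref{Tz} pass to the limit. Where $u\ne\theta$ we have $f_n(u_n)\to f(u)$, and where $u=\theta$ we have $\limsup f_n(u_n)\le f(\theta+)$. This gives \eqref{Trho}.

\step{2} For part (b), the argument of Section~\ref{s:exist} applies once we know that $\{u=\theta\}$ is a null set. Suppose it is not. Then the set
$$
S=\{x\in(0,1]:u(x)=\theta,\ u'(x)=0\}
$$
has positive measure, and $x_1=\max S<1$. Almost everywhere on $S$ we have $u''=0$, and hence
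$$
a^2\theta=\rho\le\beta^2vf(\theta+).
$$
Since $\Delta v=\rho$, the function $v$ is strictly increasing to the right of any density point of $S$. It follows that $\beta^2v(x_1)f(\theta+)>a^2\theta$.

By this strict inequality, the function $\tilde E=E-a^2(u^2-\theta^2)/2$ satisfies $\tilde E\ge\lambda|u-\theta|$ near $x_1$, for some $\lambda>0$. Near $x_1$ we therefore have
$$
\tilde E'=-\frac2xu'^2+\beta^2z'F(u)\le C\tilde E,\qquad \tilde E(x_1)=0 .
$$
Gronwall's inequality shows that $u\equiv\theta$ on an interval to the right of $x_1$. This contradicts the definition of $x_1$. \qed

\section{A piecewise linear ignition with a gap}\label{s:gap}

Here we prove Theorem~\ref{thm3}, working in the original variable $r$. For small $d>0$ set
$$
\theta=d^3,\qquad \tau=1-d,\qquad \kappa=10^7d,\qquad \omega=\frac{100}{d^2},\qquad \mu=\frac{4\omega^2}{d},
$$
and let
$$
f(s)=\kappa(s-\theta)^++\mu(s-\tau)^+ .
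$$
The second term sustains a small hot core when $\eps=1$. When $\eps=\kappa$, the first term nearly cancels the heat loss outside the core. The temperature then has a long tail, and the total loss becomes too large for the core to stay above $\tau$. The two lemmas below make this precise.

\begin{lem}
For small $d$ there is a nontrivial radial solution with $\eps=1$.
\end{lem}

\begin{proof}[\bf Proof]
By Lemma~\ref{cont} it suffices to find a point of $\Gamma$ with $N<0$. Here $\beta=a$ and $r=ax$. Extend each trajectory by $u=\theta ae^{a-r}/r$ for $r\ge a$, and write $U=ru$. Then
$$
U''=r\big(u-(z-u)^+f(u)\big),\qquad 1\ge z\ge1-\int_0^\infty r\bar u\,dr .
$$
Let $R=d/6$. The quantity $\max_{r\ge R}u$ is continuous on $\Gamma$, if we give it the value $0$ at the left end. It exceeds $1$ at the right end. Choose a trajectory for which it equals $\tau$, and suppose that $N\ge0$. By \eqref{slope}, $u>0$ and $u'\le ru/3$.

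On $[R,\infty)$ we have $U/2\le U''\le U$, and $U$ decays exponentially. Hence $-U\le U'\le0$. It follows that $u(R)=\tau$ and $\int_R^\infty U\le2|U'(R)|\le2R$. Consequently
$$
z\ge1-R^2/2-2R\ge1-d/2 .
$$

Put $W(y)=r(u(r)-\tau)$, where $r=R-y$ and $0\le y\le\pi/\omega$. Note that $\pi/\omega\le R/2$. We have $W(0)=0$ and $W'(0)=\tau+|U'(R)|\in[3/4,1]$. As long as $u\le\tau+d/4$, we have $z-u\ge d/4$, and therefore
$$
-4\omega^2W^+\le W''\le R-\omega^2W .
$$
By variation of constants, the upper bound gives
\begin{equation}\label{W}
W(y)\le\frac{\sin\omega y}\omega+\frac{2R}{\omega^2}\le\frac2\omega .
\end{equation}
This implies $u-\tau\le4/(\omega R)<d/4$. So these inequalities hold on the whole interval $[0,\pi/\omega]$.

Now $W''\ge-8\omega$, whence $W(1/(16\omega))\ge1/(32\omega)$. Together with \eqref{W} this yields
$$
u\Big(R-\frac1{16\omega}\Big)\ge\tau+\frac1{32\omega R},\qquad u\Big(R-\frac\pi\omega\Big)\le\tau+\frac4{\omega^2}.
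$$
Between these two points $u'\le R$. Thus $1/(32R)\le4/\omega+\pi R$, which is false for small $d$.
\end{proof}

\begin{lem}
For small $d$ there is no nontrivial radial solution with $\eps=\kappa$.
\end{lem}

\begin{proof}[\bf Proof]
Suppose that there is one. Where $u\le\tau$ we have $0\le\Delta u\le\kappa u$. By the maximum principle, $u>\tau$ somewhere. Let $R$ be the largest radius at which $u=\tau$, and put $U=ru$ and $A=U(R)=\tau R$. On $[R,\infty)$ we have $0\le U''\le\kappa U$, and $U$ decays exponentially. So $U$ is convex and decreasing there, and
\begin{equation}\label{convex}
|U'(R)|\le\sqrt\kappa A,\qquad \int_R^\infty U\,dr\ge\frac{A^2}{2|U'(R)|}.
\end{equation}

\step{1} We bound $A$ from below. Since $U'(R)\le0$, we have $u'(R)\le-\tau/R$. Multiply the equation for $u$ by $u'$ and integrate from the last critical point before $R$. Using $v\le1-u$ we obtain
$$
\frac{\tau^2}{R^2}\le2\int_\tau^1(1-s)f(s)\,ds\le\kappa d^2+\frac{\mu d^3}3\le\Big(\frac{120}d\Big)^2 .
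$$
Hence $R\ge A\ge d/150$ for small $d$.

\step{2} We bound the tail. The function $z=u+v$ is nondecreasing and $(rz)''=\kappa U$. Therefore
$$
1-d\le z(R)\le(rz)'(R)=1-\kappa\int_R^\infty U\,dr,
$$
which means that
\begin{equation}\label{tail}
\int_R^\infty U\,dr\le10^{-7}.
\end{equation}
By \eqref{convex}, $A$ and $R$ are then $O(\sqrt d)$. On $[R,\infty)$ we also have $1-v=1-z+u\le d+u$, and so
$$
U''\le\kappa r\big((1-v)u+\theta\big)\le\kappa\Big(dA+\frac{A^2}r+\theta r\Big).
$$

\step{3} Let $\ell=(\kappa d)^{-1/2}=10^{-7/2}/d$, which exceeds $R$ for small $d$. Then
$$
\int_R^{R+\ell}U''\,dr\le\frac A\ell+\kappa A^2\log\Big(1+\frac\ell R\Big)+2d^2\le\frac{3A}\ell .
$$
Indeed, the ratio of the middle term to $A/\ell$ is $O(\sqrt d\,|\log d|)$, and $A/\ell\ge20d^2$ by Step 1. By convexity and positivity, $|U'(R+\ell)|\le A/\ell$. Thus $|U'(R)|\le4A/\ell$, and \eqref{convex} gives
$$
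\int_R^\infty U\,dr\ge\frac{A\ell}8\ge\frac{10^{-7/2}}{1200}>10^{-7}.
$$
This contradicts \eqref{tail}.
\end{proof}

Since $\kappa=10^7\theta^{1/3}$, Theorem~\ref{thm3} follows.

\section{Bounds for $\eps^*$}\label{s:eps}

\begin{proof}[\bf End of the proof of Theorem~\ref{thm1}]
Take a nontrivial radial solution, scaled as in Section~\ref{s:apriori}. Let $x_1\in[0,1)$ be the last critical point of $u$. On $(x_1,1)$ we have $u'<0$ and $\rho\le\beta^2(1-\theta a-u)^+f(u)$. By \eqref{flux},
$$
\theta^2\le\theta^2(1+a)^2\le2\beta^2I(1-\theta a).
$$
Multiplying by $\theta^2\eps$ gives $\theta^4\eps\le2(\theta a)^2I(1-\theta a)\le\Lambda$.
\end{proof}

Finally we verify \eqref{ctheta}. Theorem~\ref{thm1} gives
$$
c(\theta)\ge(1-12\eta)\,\theta^{4+60\eta^{-3/2}}\qquad\text{for }0<\eta<1/12 .
$$
The choice $\eta=1/24$ yields $c(\theta)\ge\theta^k/2$. If $\eta=(1-\theta)^{2/5}$ is less than $1/12$, Bernoulli's inequality yields $c(\theta)\ge1-76\eta$. Otherwise this bound is trivial. The upper bound for $c(\theta)$ is Theorem~\ref{thm3}.

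For example, when $f=\chi_{[u>\theta]}$ we have $\Lambda=(1-\theta)^4/16$. Thus
$$
\eps^*=\frac{(1-\theta)^4}{16}\Big(1+O\big((1-\theta)^{2/5}\big)\Big)\qquad\text{as }\theta\to1,
$$
whereas the upper bound given in \cite[Section 6]{CD} is $(1-\theta)^2/2$.

\end{document}
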